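\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\WW}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\mb}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Gaussian concentration for the VPFP equation]{Gaussian concentration at the sampling rate for the Vlasov--Poisson--Fokker--Planck equation with an arbitrary polynomial cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study $N$ particles in $\R^d$, $d\ge2$, with noise in velocity and attractive or repulsive Newtonian interaction cut off at distance $\varepsilon$. We allow any $\varepsilon\ge\exp(-N^{1/d})$, and so every polynomial cut-off. Outside an event of probability $2e^{-Nr^2/C}$, the empirical measure stays within bounded Lipschitz distance $C(N^{-1/(2d)}+\varepsilon)+r$ of the solution of the Vlasov--Poisson--Fokker--Planck equation, on any finite time interval on which that solution has bounded spatial density. The power of $N$ and the Gaussian tail are optimal. This follows from a bounded differences inequality for the particle system, which applies to locally integrable forces with no sign, symmetry or gradient structure. For repulsive forces in dimension $d\ge3$ we also remove the cut-off.
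\end{abstract}

\maketitle

\section{Introduction}

Fix $\sigma>0$ and let $N$ particles $Z^i_t=(X^i_t,V^i_t)\in\R^{2d}$ move according to
\begin{equation}\label{part}
dX^i_t=V^i_t\,dt,\qquad dV^i_t=\frac1N\sum_{j\ne i}K_N(X^i_t-X^j_t)\,dt+\sqrt{2\sigma}\,dB^i_t .
\end{equation}
The initial states have law $f_0$, and they and the Brownian motions $B^i$ are all independent. When $K_N$ approximates a force $K$, the empirical measure $\mu^N_t=\frac1N\sum_i\delta_{Z^i_t}$ is expected to follow the solution of
\begin{equation}\label{vfp}
\partial_tf_t+v\cdot\nabla_xf_t+(K*\rho_t)\cdot\nabla_vf_t=\sigma\Delta_vf_t,\qquad \rho_t=\int_{\R^d} f_t\,dv .
\end{equation}
The Vlasov--Poisson--Fokker--Planck (VPFP) equation and its particle system with cut-off correspond to $K=F$ and $K_N=F_\varepsilon$, where
\[
F(x)=\xi\frac{x}{|x|^d},\qquad F_\varepsilon(x)=\xi\frac{x}{(|x|\vee\varepsilon)^d},
\]
with $\xi=1$ for repulsion and $\xi=-1$ for attraction. We ask how far $\mu^N_t$ is from $f_t$, and how unlikely a larger distance is.

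Building on the work of Lazarovici and Pickl \cite{LP} for $\sigma=0$, Carrillo, Choi and Salem \cite[Theorem 1.1]{CCS} treated $\varepsilon=N^{-\delta}$ with $\delta<1/d$. They bounded the probability that the Wasserstein distance $\WW_p(\mu^N_t,f_t)$ exceeds $CN^{-\gamma}$, for $\gamma<\delta\wedge\frac1{2(d\vee p)}$, by a power of $N$. For $d=3$, Huang, Liu and Pickl \cite{HLP} reached $\delta$ slightly above $1/3$, and Feistl-Held and Pickl \cite{FP} reached $\delta<5/12$ without noise. See \cite{CJPW} for strong convergence of the marginals. Exponential deviation bounds are known for smooth interactions \cite{BGV} and for the one-dimensional Coulomb force, which is bounded \cite{HS}.

Without cut-off, propagation of chaos holds for bounded forces \cite{JW}, for forces in $L^2_{\rm loc}$ \cite{BDJ}, and in $L^p_{\rm loc}$ with $p$ slightly below $2$ \cite{DJ1}; see also \cite{HZZ,NN}. The hierarchy estimates of \cite{BJS} have led to repulsive potentials $|x|^{-s}$, $s<d/2$, first for short times \cite{FW} and then on finite intervals \cite{JiW}. A time-uniform result for the repulsive Coulomb force in $\R^3$ is given in \cite{JQWZ}. Duerinckx and Jabin \cite[Theorem 1.4]{DJ2} announce a result that includes both signs for $d=3$, and they list further recent work. For independent initial data, the theorems just quoted reach the Newtonian force only when $d\le3$. They concern marginals and fluctuations rather than exponential deviation bounds.

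We now fix the setting. By a solution of \eqref{vfp} we mean, as in \cite[Section 4]{CCS}, the family of time marginals of a weak solution of
\begin{equation}\label{nl}
dY_t=W_t\,dt,\qquad dW_t=K*\rho_t(Y_t)\,dt+\sqrt{2\sigma}\,dB_t,\qquad \rho_t=\mathrm{Law}(Y_t).
\end{equation}
Our only assumption on it is
\begin{equation}\label{H}
\|f_0\|_\infty+\int|z|^2f_0\,dz+\sup_{0\le t\le T}\|\rho_t\|_\infty\le C_0 .
\end{equation}
For $K=F$ this holds for some $T>0$ if $f_0$ has a second moment and $f_0\le C\la v\ra^{-\gamma}$ with $\gamma>d$ \cite[Section 4]{CCS}, where $\la v\ra=(1+|v|^2)^{1/2}$. It holds for all $T$ if $d=3$ and $f_0$ is smooth and decays rapidly \cite{Bou}. For bounded Borel $K_N$, Girsanov's theorem gives a weak solution $\ZZ_t=(Z^1_t,\dots,Z^N_t)$ of \eqref{part}, unique in law.

Let $\WW_b$ be the transport distance with cost $|z-z'|\wedge1$. It is equivalent to the bounded Lipschitz distance. Put $e_N(t)=\E\,\WW_b(\bar\mu^N_t,f_t)$, where $\bar\mu^N_t$ is the empirical measure of $N$ independent samples of $f_t$. Finally, let $\omega_N=N^{-1/d}$ if $d\ge3$, and $\omega_N=(\log N/N)^{1/2}$ if $d=2$.

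\begin{theorem}\label{main}
Let $d\ge2$ and $\xi=\pm1$, and let $f$ be a solution of the VPFP equation satisfying \eqref{H}. There is $C=C(d,\sigma,T,C_0)$ such that the following holds for $N\ge2$ and $K_N=F_\varepsilon$ with $\exp(-N^{1/d})\le\varepsilon\le1$. For all $r\ge0$,
\begin{equation}\label{m1}
\PP\Big(\sup_{0\le t\le T}\WW_b(\mu^N_t,f_t)\ge C\big(N^{-\frac1{2d}}+\varepsilon\big)+r\Big)\le2e^{-Nr^2/C}.
\end{equation}
Moreover, for each $t\in[0,T]$ we have $C^{-1}N^{-\frac1{2d}}\le e_N(t)\le CN^{-\frac1{2d}}$ and
\begin{equation}\label{m2}
\PP\Big(\big|\WW_b(\mu^N_t,f_t)-e_N(t)\big|\ge C(\omega_N+\varepsilon)+r\Big)\le2e^{-Nr^2/C}.
\end{equation}
\end{theorem}

Every cut-off $\varepsilon=N^{-\delta}$, $0<\delta<\infty$, is admissible for large $N$. If $\delta>\frac1{2d}$, then \eqref{m2} with $r=N^{-1/3}$ shows that $\WW_b(\mu^N_t,f_t)/e_N(t)\to1$ almost surely. The error is therefore that of independent sampling, including the leading constant. The order $Nr^2$ of the exponent cannot be improved either, since the particles are independent at $t=0$.

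We deduce Theorem \ref{main} from an inequality for general statistics and general forces. Let $\HH_n$ be the set of symmetric Borel functions $h:(\R^{2d})^n\to\R$ that change by at most $1$ when one of the $n$ arguments is changed. Write $\|\varphi\|_{1,\infty}=\|\varphi\|_1+\|\varphi\|_\infty$, and equip $L^p+L^\infty$ with the norm
\[
[K]_p=\sup\Big\{\Big(\int_{\R^d}|K|^p\varphi\Big)^{1/p}:\ \varphi\ge0,\ \|\varphi\|_{1,\infty}\le1\Big\}\le\|K\|_p\wedge\|K\|_\infty .
\]

\begin{theorem}\label{gen}
Let $K\in(L^1+L^\infty)(\R^d;\R^d)$, and let $f$ be a solution of \eqref{vfp} satisfying \eqref{H}. Let $K_N$ be bounded and Borel, choose any decomposition $K_N=K'+K''$, and set
\begin{equation}\label{eta}
\ell=\log(e+\|K_N\|_\infty),\qquad \eta=[K_N-K]_1+\frac{[K']_2}{\sqrt N}+[K'']_1+\ell\,[K'']_1^2 .
\end{equation}
There is $C=C(d,\sigma,T,C_0,[K]_1)$ such that, for all $t\in[0,T]$, $h\in\HH_N$ and $\lambda>0$,
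\begin{equation}\label{mgf}
\log\E\exp\Big(\lambda\Big(h(\ZZ_t)-\int h\,f_t^{\otimes N}\Big)\Big)\le CN\lambda(\eta+\lambda).
\end{equation}
Consequently, for all $r\ge0$,
\begin{equation}\label{tail}
\PP\Big(\Big|h(\ZZ_t)-\int h\,f_t^{\otimes N}\Big|\ge N(C\eta+r)\Big)\le2e^{-Nr^2/(4C)} .
\end{equation}
\end{theorem}

For independent particles, \eqref{tail} with $\eta=0$ is McDiarmid's inequality \cite{McD}, up to the constant. The proof of Theorem \ref{gen} has three parts.
\begin{itemize}
\item We tilt the law of $n$ particles by $e^{\lambda h}$ and add one particle. We show that the density of the $n+1$ interacting particles is essentially bounded below by the density in which the new particle is independent. All errors are evaluated under the second density, where the singularity is integrated against a bounded function. The part $K'$ is absorbed by the diffusion, and $K''$ is paired with the Fisher information (Proposition \ref{cav}).
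\item We choose $n$ and $h$ so as to nearly maximize a penalized exponential moment. Adding a particle then barely increases the tilted mass, so the lower bound becomes an $L^1$ estimate.
\item By symmetry, every particle is now nearly independent of the others. This controls all statistics in $\HH_n$ (Lemma \ref{sym}). The $L^1$ error of the force field is a multiple of such a statistic, so a linear Gronwall inequality closes the argument.
\end{itemize}

Comparing $n$ with $n+1$ particles is the cavity idea of statistical mechanics; see \cite{ASS}. The use of entropy dissipation to bound the Fisher information of a singular particle system follows \cite{FHM}. The link between entropy, Hamming distance and concentration is due to Marton \cite{Mar}. Solutions of the backward equation are central in \cite{BDJ}, and $L^1$ errors are evaluated under an approximate law in \cite{DJ2}.

Theorem \ref{main} has three limitations. First, the transport cost is truncated, because we do not control the speeds of a small fraction of the particles. For $\delta<1/d$, \cite{CCS} controls $\WW_p$ itself; we recover $\WW_1$ for the repulsive system in Section \ref{s4}. Second, \eqref{H} requires $\|\rho_t\|_\infty$ to be bounded in time, whereas \cite{CCS} requires it to be integrable, but also assumes this for the regularized equations. Third, we do not remove the lower bound on $\varepsilon$ in the attractive case. For $d\ge4$ some regularization is natural there, since two attracting bodies can fall onto each other from an open set of states.

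Section \ref{s2} collects preliminary facts, and Section \ref{s3} proves the two theorems. Section \ref{s4} treats the repulsive system without cut-off, and Section \ref{s5} treats forces more singular than the Newtonian one. A linear estimate is proved in the appendix.

\section{Preliminaries}\label{s2}

We work in the setting of Theorem \ref{gen}, and $C$ denotes constants with the dependence stated there. The oscillation of $h\in\HH_n$ is at most $n$, so \eqref{mgf} is trivial if $\eta>1$. We therefore assume $\eta\le1$, which gives
\[
[K_N]_1+[K']_1+[K'']_1\le C .
\]
The norm $[\,\cdot\,]_p$ is invariant under translations and reflections. Hence, for $\varphi\ge0$ and any probability measure $\pi$,
\begin{equation}\label{norm}
\big\||K|^p*\varphi\big\|_\infty\le[K]_p^p\,\|\varphi\|_{1,\infty},\qquad [K*\pi]_p\le[K]_p .
\end{equation}
In particular, $\|K*\rho_t\|_\infty\le C$. We often use the entropy inequality: for probability densities $P$ and $Q$,
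\begin{equation}\label{DV}
\int\varphi\,Q\le\int Q\log\frac QP+\log\int e^{\varphi}P .
\end{equation}

All computations are made on a smooth problem. The smoothing parameter $\tau$ will be sent to zero with $N$ fixed. Let $\theta_\tau$ be a standard mollifier on $\R^d$, and let $\chi_\tau(z)=c\,\tau^{-2d}e^{-\la z/\tau\ra}$ be normalized to unit mass on $\R^{2d}$. Set
\[
(k,k',k'')=\theta_\tau*(K_N,K',K''),\qquad E_t=\theta_\tau*K*\rho_t,\qquad
g_0=\frac{\chi_\tau*(f_0\mb_{|z|\le1/\tau})}{\int_{|z|\le1/\tau}f_0}.
\]
We take $\tau\le1$ so small that the denominator is at least $1/2$. By \eqref{norm}, smoothing increases none of the norms of the kernels. The field $E$ is continuous in $t$, lies in $C_b^\infty$ in $x$, and satisfies $|E|\le C$. Let $g$ solve
\begin{equation}\label{lin}
\partial_tg+v\cdot\nabla_xg+E\cdot\nabla_vg=\sigma\Delta_vg
\end{equation}
with datum $g_0$, and put
\[
\varrho_t=\int g_t\,dv,\qquad j_t=\int|\nabla_vg_t|\,dv .
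\]
For $n\ge N$, let $P_n(t,Z)$, $Z=(z_1,\dots,z_n)$, be the density of $n$ particles with kernel $k$, initial law $g_0^{\otimes n}$, and coupling constant \emph{still equal to $1/N$}. It is symmetric and solves
\[
\partial_tP_n+\TT_nP_n=\sigma\Delta_VP_n,\qquad
\TT_n=\sum_{i=1}^n\Big(v_i\cdot\nabla_{x_i}+\frac1N\sum_{l\ne i}k(x_i-x_l)\cdot\nabla_{v_i}\Big),
\]
where $V=(v_1,\dots,v_n)$. The vector field $\TT_n$ is divergence free.

By the Feynman--Kac formula, as in \cite[Lemma 4.1]{CCS}, each of $g_t$ and $P_n(t)$ is the expectation of its initial datum composed with a backward stochastic flow. The noise is additive, so the derivatives of this flow have deterministic bounds. Every derivative of $g_0$ is bounded by a multiple of $g_0$. It follows that $g$ and $P_n$ are positive classical solutions whose phase space derivatives are bounded by multiples of themselves. In particular, their logarithms grow at most linearly. They also have moments of all orders. These qualitative bounds depend on $\tau$ and $n$, and they justify every integration by parts below.

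The bounds in the next lemma do not depend on $\tau$. The proof is in Appendix \ref{app}.

\begin{lemma}\label{linb}
For $0<t\le T$,
\[
\|g_t\|_\infty+\int|z|^2g_t\,dz+\|\varrho_t\|_{1,\infty}+\sqrt t\,\|j_t\|_{1,\infty}\le C .
\]
\end{lemma}

Let $\eta_\tau$ be defined as in \eqref{eta}, with $[K_N-K]_1$ replaced by $\sup_{t\le T}[k*\varrho_t-E_t]_1$.

\begin{lemma}\label{conv}
As $\tau\to0$, we have $g_t\to f_t$ and $P_N(t)\to\mathrm{Law}(\ZZ_t)$ in $L^1$, uniformly on $[0,T]$. Moreover, $\limsup\eta_\tau\le\eta$.
\end{lemma}

\begin{proof}
In both cases we compare two kinetic SDEs with uniformly bounded forces $b$ and $b^\tau$, where $b^\tau\to b$ almost everywhere. Suppose first that the initial laws agree. By Girsanov's theorem, the relative entropy of the path laws is $\frac1{4\sigma}\E\int_0^T|b-b^\tau|^2dt$, evaluated along the process with force $b$. That process has absolutely continuous time marginals, again by Girsanov's theorem. So the entropy tends to zero, and Pinsker's inequality applies. Changing the initial law costs at most $N\|g_0-f_0\|_1\to0$. Finally, \eqref{norm} gives
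\[
[k*\varrho_t-E_t]_1\le\|K_N\|_\infty\|g_t-f_t\|_1+[K_N-K]_1. \qedhere
\]
\end{proof}

In particular, $\|f_t\|_\infty+\int|z|^2f_t\le C$. The next lemma passes from one nearly independent particle to statistics of all the particles.

\begin{lemma}\label{sym}
Let $q$ and $Q$ be probability densities on $\R^{2d}$ and $(\R^{2d})^n$. Let $R$ be a symmetric integrable function of $(z_0,\dots,z_n)$. Then, for every $h\in\HH_n$,
\[
\int h\,(Q-q^{\otimes n})\le2n\,\|R-q\otimes Q\|_1 .
\]
\end{lemma}

\begin{proof}
Write $h-\int h\,q^{\otimes n}=\sum_{i=1}^nh_i(z_1,\dots,z_i)$ as a sum of martingale differences under $q^{\otimes n}$. Then $|h_i|\le1$ and $\int h_i\,q(z_i)\,dz_i=0$. Put $\tilde h_i=h_i(z_1,\dots,z_{i-1},z_0)$. We have $\int\tilde h_i\,q\otimes Q=0$, and $\int(h_i-\tilde h_i)R=0$ by symmetry. Hence
\[
\int h_i\,Q=\int(h_i-\tilde h_i)(q\otimes Q-R)\le2\|R-q\otimes Q\|_1. \qedhere
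\]
\end{proof}

We also need the following case of \cite[Theorem 1]{FG}.

\begin{proposition}\label{fg}
Let $d\ge2$, and let $\bar\mu^N$ be the empirical measure of $N$ independent samples of a law $q$ on $\R^{2d}$. Then
\[
\E\,\WW_1(\bar\mu^N,q)\le C_d\Big(\int|z|^2\,dq\Big)^{1/2}N^{-\frac1{2d}} .
\]
\end{proposition}

\section{Concentration: Proof of Theorems \ref{main} and \ref{gen}}\label{s3}

We first define the tilted law. Fix $t\in[0,T]$, an integer $n\in[N,3N]$, a number $\lambda\in(0,1]$ and a function $h\in\HH_n\cap C_b^\infty$. Let $w_s(Z)$, $0\le s\le t$, solve the backward equation
\[
\partial_sw+\TT_nw+\sigma\Delta_Vw=0,\qquad w_t=\frac{e^{\lambda h}}{\int e^{\lambda h}P_n(t)} .
\]
Thus $w_s(Z)$ is the expectation of $w_t$ along the $n$-particle system started from $Z$ at time $s$. It lies between two positive constants and has bounded derivatives in $Z$. For each $s$, the function $Q_s=w_sP_n(s)$ is a probability density. Define
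\[
\nu=\frac{n-N}N,\qquad S=\frac1N\int Q_t\log w_t,\qquad
y(s)=\frac1N\sup_{\tilde h\in\HH_n}\int\tilde h\,(Q_s-g_s^{\otimes n}).
\]
Since $w_t\le e^{n}$, we have $0\le S\le3$. Also $0\le y\le3$, and $y$ is measurable as a supremum of continuous functions.

\begin{lemma}\label{ent}
For $0\le s\le t$,
\begin{equation}\label{e1}
\int Q_s\log w_s\le NS,\qquad \sigma\int_0^t\!\!\int P_n\frac{|\nabla_Vw|^2}{w}\le NS .
\end{equation}
Moreover,
\begin{equation}\label{e2}
\int_0^t\!\!\int w\,\frac{|\nabla_VP_n|^2}{P_n}\le CN\big(1+\ell\,y(t)\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $(\partial_s+\TT_n+\sigma\Delta_V)(w\log w)=\sigma|\nabla_Vw|^2/w$. Integration against $P_n$ gives
\[
\int Q_s\log w_s+\sigma\int_s^t\!\!\int P_n\frac{|\nabla_Vw|^2}w=NS .
\]
The first term is a relative entropy, hence nonnegative. This proves \eqref{e1}.

Similarly, $(\partial_s+\TT_n-\sigma\Delta_V)(P_n\log P_n)=-\sigma|\nabla_VP_n|^2/P_n$. Integration against $w$ gives
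\[
\sigma\int_0^t\!\!\int w\frac{|\nabla_VP_n|^2}{P_n}=\int Q_0\log P_n(0)-\int Q_t\log P_n(t).
\]
The first term is at most $Cn$, because $g_0\le2C_0$. For the second, let $\psi=c\la z\ra^{-2d-1}$ be a probability density on $\R^{2d}$. Inequality \eqref{DV} with $\varphi=\log(\psi^{\otimes n}/P_n(t))$ gives
\[
-\int Q_t\log P_n(t)\le NS+Cn+(2d+1)\int Q_t\sum_i\log\la z_i\ra .
\]
Split $\log\la z\ra=(\ell\wedge\log\la z\ra)+(\log\la z\ra-\ell)_+$. The function $\ell^{-1}\sum_i\ell\wedge\log\la z_i\ra$ belongs to $\HH_n$. By Lemma \ref{linb},
\[
\int Q_t\sum_i\ell\wedge\log\la z_i\ra\le N\ell\,y(t)+Cn .
\]
In the $n$-particle system, the force on each particle is at most $3e^\ell$. Hence $\la Z^i_t\ra\le Ce^\ell\zeta_i$, where the variables $\zeta_i=\la Z^i_0\ra+\sup_{s\le T}|B^i_s|\ge1$ are independent and have mean at most $C$. By \eqref{DV},
\[
\int Q_t\sum_i(\log\la z_i\ra-\ell)_+\le NS+\log\E\prod_i(C\zeta_i)\le NS+Cn .
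\]
Since $S\le3$ and $n\le3N$, these bounds give \eqref{e2}.
\end{proof}

We now add a particle, labelled $0$. The weight $w$ does not depend on $z_0$.

\begin{proposition}\label{cav}
Let $G_s(z_0,Z)=g_s(z_0)P_n(s,Z)$. Then
\[
\int w_t\,\big(G_t-P_{n+1}(t)\big)_+\le C\Big(\eta_\tau+\lambda+\sqrt S+[K'']_1\sqrt{\ell\,y(t)}+\int_0^t\frac{y(s)+\nu}{\sqrt s}\,ds\Big).
\]
\end{proposition}

\begin{proof}
In this proof, $\nabla$ and $\Delta$ act on $(v_0,\dots,v_n)$.

$\bullet$ {\bf Step A (A differential inequality).} Put $\TT=v_0\cdot\nabla_{x_0}+E_s(x_0)\cdot\nabla_{v_0}+\TT_n$. Then
\[
(\partial_s+\TT-\sigma\Delta)G=0,\qquad(\partial_s+\TT-\sigma\Delta)P_{n+1}=-c\cdot\nabla P_{n+1},
\]
where $c=(c_0,\dots,c_n)$ is given by
\[
c_0=\frac1N\sum_{i=1}^nk(x_0-x_i)-E_s(x_0),\qquad c_i=\frac1Nk(x_i-x_0)\quad(1\le i\le n).
\]
For $i\ge1$, write $c_i=c_i'+c_i''$ according to $k=k'+k''$, and put $c'=(0,c_1',\dots,c_n')$. None of these fields depends on the velocities.

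Let $\phi$ vanish on $(-\infty,0]$, with $\phi''$ a smooth probability density supported in $[0,1]$ and bounded by $2$. For $u\ge0$ set
\[
a=\lambda+\frac{[K']_2}{\sqrt N},\qquad\Phi(u)=a\,\phi\Big(\frac{1-u}a\Big),\qquad\Psi(u)=\Phi(u)-u\Phi'(u).
\]
Both functions vanish for $u\ge1$, and $\Psi'=-u\Phi''\le0$. Therefore
\begin{equation}\label{phi}
(1-u)_+\le\Phi(u)+a,\qquad0\le\Phi\le1,\qquad 0\le\Psi\le1,\qquad0\le u^2\Phi''\le2/a .
\end{equation}
Take $u=P_{n+1}/G$. The chain rule gives
\begin{gather*}
(\partial_s+\TT-\sigma\Delta)\big(G\Phi(u)\big)=-\sigma G\Phi''(u)|\nabla u|^2-\Phi'(u)\,c\cdot\nabla P_{n+1},\\
\Phi'(u)\nabla P_{n+1}=\nabla\big(G\Phi(u)\big)-\Psi(u)\nabla G .
\end{gather*}
Since $(\partial_s+\TT+\sigma\Delta)w=0$, we obtain
\[
\frac d{ds}\int wG\Phi=-\sigma\int wG\Phi''|\nabla u|^2+\int G\Phi\,c\cdot\nabla w+\int w\Psi\,c\cdot\nabla G .
\]
In the last integral, we integrate by parts only the contribution of $c'$:
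\begin{align*}
\int w\Psi\,c'\cdot\nabla G&=-\int G\Psi\,c'\cdot\nabla w+\int wG\,u\Phi''\,c'\cdot\nabla u\\
&\le-\int G\Psi\,c'\cdot\nabla w+\sigma\int wG\Phi''|\nabla u|^2+\frac1{2\sigma a}\int wG|c'|^2 .
\end{align*}
Using \eqref{phi} and $\nabla_{v_0}w=0$, we arrive at
\begin{align*}
\frac d{ds}\int wG\Phi&\le\frac1{2\sigma a}\int wG|c'|^2+\sum_{i=1}^n\int G\,(|c_i|+|c_i'|)\,|\nabla_{v_i}w|\\
&\quad+\sum_{i=1}^n\int w\,g_s(z_0)\,|c_i''|\,|\nabla_{v_i}P_n|+\int Q_s\,|c_0|\,|\nabla_{v}g_s(z_0)|\\
&=:I_1+I_2+I_3+I_4 .
\end{align*}
The density $P_{n+1}$ no longer appears on the right.

$\bullet$ {\bf Step B (The force exerted by the new particle).} In $I_1$, $I_2$ and $I_3$ we integrate first in $z_0$, using \eqref{norm} and $\|\varrho_s\|_{1,\infty}\le C$. In $I_2$ and $I_3$ we then apply the Cauchy--Schwarz inequality with $\int Q_s=1$. This gives
\begin{align*}
I_1&\le\frac{Cn[K']_2^2}{aN^2}\le Ca,\\
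I_2&\le\frac CN\sum_i\int P_n|\nabla_{v_i}w|\le C\Big(\frac1N\int P_n\frac{|\nabla_Vw|^2}w\Big)^{1/2},\\
I_3&\le\frac{C[K'']_1}N\sum_i\int w|\nabla_{v_i}P_n|\le C[K'']_1\Big(\frac1N\int w\frac{|\nabla_VP_n|^2}{P_n}\Big)^{1/2}.
\end{align*}
By Lemma \ref{ent},
\begin{equation}\label{I123}
\int_0^t(I_1+I_2+I_3)\,ds\le C\Big(a+\sqrt S+[K'']_1+[K'']_1\sqrt{\ell\,y(t)}\Big).
\end{equation}

$\bullet$ {\bf Step C (The force felt by the new particle).} We have $I_4=\frac1N\int H\,Q_s$, where
\[
H(Z)=\int_{\R^d}\Big|\sum_{i=1}^nk(x-x_i)-NE_s(x)\Big|\,j_s(x)\,dx .
\]
The function $H$ is symmetric. Changing one argument changes it by at most $2[k]_1\|j_s\|_{1,\infty}\le C/\sqrt s$. Hence
\[
I_4\le\frac C{\sqrt s}\,y(s)+\frac1N\int H\,g_s^{\otimes n}.
\]
The expression inside the absolute value equals
\[
\sum_i\big(k'(x-x_i)-k'*\varrho_s(x)\big)+\sum_i\big(k''(x-x_i)-k''*\varrho_s(x)\big)+n(k*\varrho_s-E_s)(x)+N\nu E_s(x).
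\]
Under $g_s^{\otimes n}$, the first sum has independent centered terms. By \eqref{norm}, its mean absolute value is at most $C\sqrt n\,[K']_2$, uniformly in $x$. The mean absolute value of the second sum is at most $Cn[K'']_1$. Integrating all four terms against $j_s$, we get
\begin{equation}\label{I4}
I_4\le\frac C{\sqrt s}\big(y(s)+\eta_\tau+\nu\big).
\end{equation}

At time $0$ we have $u=1$, so $\Phi(u)=0$. At time $t$, \eqref{phi} gives
\[
\int w_t\big(G_t-P_{n+1}(t)\big)_+\le a+\int w_tG_t\Phi(u).
\]
The proposition follows from \eqref{I123} and \eqref{I4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Fix $\lambda_0\in(0,1]$. For a constant $L>0$ to be chosen below, put
\[
\kappa(s)=2e^{L\sqrt s},\qquad\lambda(s)=\frac{\lambda_0}{\kappa(s)} .
\]
For $n\ge N$ and $h\in\HH_n$, define
\[
\MM_s(n,h)=\frac1{N\lambda(s)}\log\int e^{\lambda(s)h}P_n(s)-\frac1N\int h\,g_s^{\otimes n}-\kappa(s)\frac{n-N}N ,
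\]
and let $M(s)$ be the supremum over all such pairs $(n,h)$. We have $\MM_s(N,0)=0$ and $\MM_s(n,h)\le2-n/N$. Thus $0\le M\le1$. The function $M$ is measurable as a supremum of continuous functions.

$\bullet$ {\bf Step A (A nearly optimal tilt).} Fix $t\in[0,T]$, write $\lambda=\lambda(t)$, and choose $(n,h)$ with
\begin{equation}\label{opt}
\MM_t(n,h)>M(t)-\lambda_0/N .
\end{equation}
Then $n\le3N$. Mollifying all the variables with the same kernel preserves $\HH_n$, so by dominated convergence we may take $h\in C_b^\infty$. Let $w,Q,S,y,\nu$ be associated with $(t,n,\lambda,h)$ as above. Set
\[
h^+(z_0,\dots,z_n)=\frac1{n+1}\sum_{i=0}^nh\big((z_l)_{l\ne i}\big),\qquad
R=\frac{e^{\lambda h^+}P_{n+1}(t)}{\int e^{\lambda h}P_n(t)} .
\]
Then $h^+\in\HH_{n+1}$ and $\int h^+g_t^{\otimes(n+1)}=\int h\,g_t^{\otimes n}$. Since $h$ is symmetric, $|h^+(z_0,Z)-h(Z)|\le1$. So $R$ is symmetric and
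\[
R\ge e^{-\lambda}w_tP_{n+1}(t).
\]
By \eqref{opt} we have $\MM_t(n+1,h^+)\le\MM_t(n,h)+1/N$, which means that
\[
\log\int R\le\lambda\,(\kappa(t)+1)\le2\lambda_0 .
\]
Since $g_t\otimes Q_t=w_tG_t$ has mass one, the last two displays give
\[
\|R-g_t\otimes Q_t\|_1=\int R-1+2\int(w_tG_t-R)_+\le C\lambda_0+2\int w_t\big(G_t-P_{n+1}(t)\big)_+ .
\]
Lemma \ref{sym} gives $y(t)\le6\|R-g_t\otimes Q_t\|_1$. We apply Proposition \ref{cav}, and use Young's inequality in the form
\[
C[K'']_1\sqrt{\ell y(t)}\le\tfrac12y(t)+\tfrac12C^2\ell[K'']_1^2 .
\]
The result is
\begin{equation}\label{y}
y(t)\le C_1\Big(\eta_\tau+\lambda_0+\sqrt S+\int_0^t\frac{y(s)+\nu}{\sqrt s}\,ds\Big),
\end{equation}
where $C_1$ does not depend on $L$.

$\bullet$ {\bf Step B (Gronwall's inequality).} Put $A=\nu+S/\lambda_0$. Apply \eqref{DV} to $Q_s$ and $P_n(s)$ with $\varphi=\lambda(s)\tilde h$, $\tilde h\in\HH_n$. By \eqref{e1} and the definition of $M$,
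\[
y(s)\le M(s)+\kappa(s)A,\qquad\text{and so}\qquad y(s)+\nu\le M(s)+2\kappa(s)A .
\]
Choose $L=4C_1$. Then $C_1\int_0^t2\kappa(s)s^{-1/2}ds=\kappa(t)-2$. Also $C_1\sqrt S\le2A+C_1^2\lambda_0$. Hence \eqref{y} gives
\[
y(t)\le C(\eta_\tau+\lambda_0)+\kappa(t)A+C_1\int_0^t\frac{M(s)}{\sqrt s}\,ds .
\]
On the other hand, $\log\int e^{\lambda h}P_n(t)=\lambda\int h\,Q_t-NS$, so that
\[
\MM_t(n,h)\le y(t)-\kappa(t)A .
\]
The terms $\kappa(t)A$ cancel. With \eqref{opt} we obtain, for every $t\in[0,T]$,
\[
M(t)\le C(\eta_\tau+\lambda_0)+C_1\int_0^t\frac{M(s)}{\sqrt s}\,ds .
\]
Gronwall's lemma yields $M(t)\le C(\eta_\tau+\lambda_0)$.

$\bullet$ {\bf Step C (Conclusion).} Let $\lambda\le1/\kappa(T)$, and take $\lambda_0=\lambda\kappa(t)$. For $h\in\HH_N$, the bound $\MM_t(N,h)\le M(t)$ becomes \eqref{mgf} as $\tau\to0$, by Lemma \ref{conv}. If $\lambda>1/\kappa(T)$, the left side of \eqref{mgf} is at most $N\lambda\le\kappa(T)N\lambda^2$. Finally, \eqref{tail} follows from Markov's inequality, applied to $\pm h$ with $\lambda=r/(2C)$.
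\end{proof}

The tails are small enough to bring the supremum in time inside the probability.

\begin{corollary}\label{sup}
In the setting of Theorem \ref{gen}, with $d\ge2$, we have for all $r\ge0$
\[
\PP\Big(\sup_{0\le t\le T}\WW_b(\mu^N_t,f_t)\ge C\Big(N^{-\frac1{2d}}+\eta+\sqrt{\ell/N}\Big)+r\Big)\le2e^{-Nr^2/C}.
\]
\end{corollary}

\begin{proof}
The function $h(Z)=N\WW_b(\frac1N\sum_i\delta_{z_i},f_t)$ belongs to $\HH_N$. So \eqref{tail} gives
\begin{equation}\label{fix}
\PP\big(|\WW_b(\mu^N_t,f_t)-e_N(t)|\ge C\eta+r\big)\le2e^{-Nr^2/C},
\end{equation}
and $e_N(t)\le CN^{-1/(2d)}$ by Proposition \ref{fg}.

Let $J=\lceil Ne^\ell\rceil^3$ and $t_m=mT/J$ for $1\le m\le J$. The variables $\zeta_i=1+|V^i_0|+\|B^i\|_{C^{1/3}([0,T])}$ are independent and have mean at most $C$. If $|t-t_m|\le T/J$, then \eqref{part} gives
\[
|Z^i_t-Z^i_{t_m}|\le Ce^\ell J^{-1/3}\zeta_i\le C\zeta_i/N,
\]
and \eqref{nl} gives $\WW_b(f_t,f_{t_m})\le C/N$. Therefore
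\[
\sup_{t\le T}\WW_b(\mu^N_t,f_t)\le\max_m\WW_b(\mu^N_{t_m},f_{t_m})+\frac CN+\frac1N\sum_i\Big(1\wedge\frac{C\zeta_i}N\Big).
\]
By Hoeffding's inequality, the last term exceeds $C/N+r/2$ with probability at most $e^{-Nr^2/2}$. For the maximum, take a union bound in \eqref{fix}, with $r$ replaced by $r/2+(C\log(2J)/N)^{1/2}$. The claim follows because $\log(2J)\le C(\ell+\log N)$ and $\log N\le CN^{1-1/d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $0<b\le1$, take $K''=F_\varepsilon\mb_{|x|<b}$ and $K'=F_\varepsilon-K''$. Since $|F_\varepsilon(x)|\le|x|^{1-d}$,
\begin{equation}\label{split}
[F_\varepsilon-F]_1\le C\varepsilon,\qquad[K'']_1\le Cb,\qquad
[K']_2\le\begin{cases}Cb^{1-d/2},&d\ge3,\\ C\sqrt{\log(e/b)},&d=2.\end{cases}
\end{equation}
Also $\ell\le C\log(e/\varepsilon)\le CN^{1/d}$. The choice $b=N^{-1/d}$ gives $\eta\le C(\varepsilon+\omega_N)$. Both $\omega_N$ and $\sqrt{\ell/N}$ are at most $CN^{-1/(2d)}$. Hence \eqref{m1} follows from Corollary \ref{sup}, and \eqref{m2} from \eqref{fix}.

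It remains to bound $e_N(t)$ from below. Since $\|f_t\|_\infty\le C$, any $N$ balls of radius $cN^{-1/(2d)}$ in $\R^{2d}$ carry at most half the mass of $f_t$, provided $c\le1$ is small. So every probability measure supported on $N$ points is at $\WW_b$-distance at least $\frac c2N^{-1/(2d)}$ from $f_t$.
\end{proof}

\section{The repulsive system without cut-off}\label{s4}

For repulsive forces, the energy keeps the particles away from the cut-off region with high probability.

\begin{theorem}\label{uncut}
Let $d\ge3$ and $\xi=1$, and let $f$ be as in Theorem \ref{main}. System \eqref{part} with $K_N=F$ has a unique global strong solution. For $N\ge2$ and $r\ge0$,
\begin{gather}
\PP\Big(\sup_{0\le t\le T}\WW_b(\mu^N_t,f_t)\ge CN^{-\frac1{2d}}+r\Big)\le2e^{-Nr^2/C}+Ce^{-N^{1/d}/2},\label{u1}\\
\sup_{0\le t\le T}\E\,\WW_1(\mu^N_t,f_t)\le CN^{-\frac1{2d}}.\label{u2}
\end{gather}
If $d=3$, then in addition
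\begin{equation}\label{u3}
\sup_{0\le t\le T}\PP\big(\WW_b(\mu^N_t,f_t)\ge CN^{-1/6}+r\big)\le Ce^{-Nr^2/C}.
\end{equation}
\end{theorem}

\begin{proof}
$\bullet$ {\bf Step A (Well-posedness).} Let $T_\varepsilon$ be the first time at which two particles are within distance $\varepsilon$. Up to $T_\varepsilon$, the system coincides with the one with the Lipschitz force $F_\varepsilon$. Put
\[
\mathcal E_t=\frac12\sum_i|V^i_t|^2+\frac1{(d-2)N}\sum_{i<j}|X^i_t-X^j_t|^{2-d}.
\]
By \eqref{H}, $\E\,\mathcal E_0\le CN$. By It\^o's formula, $\mathcal E_t-\sigma dNt$ stopped at $T_\varepsilon$ is a local martingale. It is bounded below on $[0,T]$, so $\E\,\mathcal E_{t\wedge T_\varepsilon}\le CN$ for $t\le T$. This implies
\begin{equation}\label{hit}
\PP(T_\varepsilon\le T)\le CN^2\varepsilon^{d-2}.
\end{equation}
The same argument applies on any finite time interval. Letting $\varepsilon\to0$ gives global existence and uniqueness. Fatou's lemma gives $\sup_{t\le T}\E|V^1_t|^2\le C$, and then $\sup_{t\le T}\E|Z^1_t|^2\le C$.

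$\bullet$ {\bf Step B (Comparison with a cut-off).} Take $\varepsilon=\exp(-N^{1/d})$. Then \eqref{u1} follows from \eqref{m1} and \eqref{hit}.

For $\Lambda\ge1$, let $\WW^{\Lambda}$ be the transport distance with cost $|z-z'|\wedge\Lambda$. The function $\frac N\Lambda\WW^{\Lambda}(\frac1N\sum_i\delta_{z_i},f_t)$ belongs to $\HH_N$. Apply \eqref{mgf} to the system with cut-off, for which $\eta\le CN^{-1/d}$. Use Jensen's inequality and let $\lambda\to0$. With Proposition \ref{fg} and \eqref{hit}, this gives for the system without cut-off
\[
\E\,\WW^{\Lambda}(\mu^N_t,f_t)\le CN^{-\frac1{2d}}+C\Lambda N^{-\frac1d}.
\]
Since $|z-z'|\le(|z-z'|\wedge\Lambda)+2(|z|^2+|z'|^2)/\Lambda$, we have $\E\,\WW_1\le\E\,\WW^{\Lambda}+C/\Lambda$. The choice $\Lambda=N^{1/(2d)}$ proves \eqref{u2}.

For $d=3$, take instead $\varepsilon=e^{-N}$ and $b=N^{-3/5}$ in \eqref{split}. Then $\ell\le CN$ and $\eta\le CN^{-1/5}$. Since $\WW_b\le1$, we may assume $r\le1$. The right side of \eqref{hit} is then at most $Ce^{-Nr^2/2}$, and \eqref{u3} follows from \eqref{fix}.
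\end{proof}

\section{Vlasov--Fokker--Planck equation with more singular interactions}\label{s5}

Theorem \ref{gen} uses only the size of the force, so the Newtonian exponent is not a threshold for concentration. In this section $K$ and $K_N$ are merely Borel.

\begin{theorem}\label{more}
Let $d\ge2$, and let $f$ be a solution of \eqref{vfp} satisfying \eqref{H}. Consider either of the following cases.
\begin{enumerate}
\item[(i)] $|K(x)|\le A_0(1+|x|^{-\alpha})$ with $d/2<\alpha<d$. The kernel $K_N$ equals $K$ for $|x|\ge\varepsilon$ and is bounded by $A_0(1+\varepsilon^{-\alpha})$, where $\exp(-N^{1-\alpha/d})\le\varepsilon\le1$. Put $\bar\eta=\varepsilon^{d-\alpha}+N^{-(1-\alpha/d)}$.
\item[(ii)] $[K]_p\le A_0$ with $1<p\le2$, and $K_N=K\mb_{|K|\le\Lambda}$ with $N^{1/p}\le\Lambda\le\exp(N^{1-1/p})$. Put $\bar\eta=N^{-(1-1/p)}$.
\end{enumerate}
Then \eqref{mgf} and \eqref{tail} hold with $\bar\eta$ in place of $\eta$, and
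\[
\PP\Big(\sup_{0\le t\le T}\WW_b(\mu^N_t,f_t)\ge C\big(N^{-\frac1{2d}}+\bar\eta\big)+r\Big)\le2e^{-Nr^2/C}\qquad(r\ge0).
\]
Here $C$ depends also on $A_0$ and on $\alpha$ or $p$.
\end{theorem}

\begin{proof}
In case (i), take $K''=K_N\mb_{|x|<b}$ with $b=N^{-1/d}$. Then
\[
[K_N-K]_1\le C\varepsilon^{d-\alpha},\qquad[K'']_1\le Cb^{d-\alpha},\qquad[K']_2\le Cb^{d/2-\alpha},\qquad\ell\le Cb^{\alpha-d}.
\]
In case (ii), take $K''=K_N\mb_{|K|>N^{1/p}}$. Then
\[
[K_N-K]_1+[K'']_1\le CN^{\frac1p-1},\qquad[K']_2\le CN^{\frac1p-\frac12},\qquad\ell\le CN^{1-\frac1p}.
\]
In both cases $\eta\le C\bar\eta$ and $\ell\le C\sqrt N$. Apply Theorem \ref{gen} and Corollary \ref{sup}.
\end{proof}

In case (i) with $\varepsilon\le N^{-1/d}$, the optimal rate $N^{-1/(2d)}$ thus persists up to $\alpha=d-\frac12$. The exponential estimate also allows correlated initial data.

\begin{corollary}
In the setting of Theorem \ref{gen}, start \eqref{part} from an exchangeable law whose relative entropy with respect to $f_0^{\otimes N}$ is at most $NS_0$. Then, for $1\le m\le N$ and $t\le T$,
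\[
\big\|\mathrm{Law}(Z^1_t,\dots,Z^m_t)-f_t^{\otimes m}\big\|_1\le Cm\big(\eta+\sqrt{S_0}\big).
\]
\end{corollary}

\begin{proof}
Relative entropy does not increase under the Markov evolution \eqref{part}. By \eqref{DV} and \eqref{mgf}, for $h\in\HH_N$ and $\lambda>0$,
\[
\E\,h(\ZZ_t)-\int h\,f_t^{\otimes N}\le NS_0/\lambda+CN(\eta+\lambda).
\]
Optimize in $\lambda$. Given $\varphi:(\R^{2d})^m\to[0,1]$, let $h$ be $N/m$ times the average of $\varphi(z_{i_1},\dots,z_{i_m})$ over all $m$-tuples of distinct indices. Then $h\in\HH_N$, and the claim follows by taking the supremum over $\varphi$.
\end{proof}

\appendix

\section{Estimates for the linear equation}\label{app}

\begin{proof}[Proof of Lemma \ref{linb}]
The Feynman--Kac formula gives $\|g_t\|_\infty\le\|g_0\|_\infty\le2C_0$. The second moment is bounded because $|E|\le C$ and $\int|z|^2g_0\le C$.

$\bullet$ {\bf Step A (Comparison with free diffusion).} Let $\KK^a_t$ be the semigroup of the equation $\partial_tg+v\cdot\nabla_xg=a\Delta_vg$. Its kernel is
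\[
\KK^a_t(x,v;x',v')=\Big(\frac{\sqrt3}{2\pi at^2}\Big)^d\exp\Big(-\frac{|v-v'|^2}{4at}-\frac{3\,|x-x'-\frac t2(v+v')|^2}{at^3}\Big).
\]
Differentiation shows that $\KK^\sigma_t+\sqrt t\,|\nabla_v\KK^\sigma_t|\le C\KK^{2\sigma}_t$ pointwise. Put $\bar g_t=\KK^{2\sigma}_tg_0$. Duhamel's formula for \eqref{lin} reads
\[
g_t=\KK^\sigma_tg_0-\int_0^t\KK^\sigma_{t-s}(E_s\cdot\nabla_vg_s)\,ds ,
\]
and therefore
\[
|\nabla_vg_t|\le\frac C{\sqrt t}\,\bar g_t+\int_0^t\frac C{\sqrt{t-s}}\,\KK^{2\sigma}_{t-s}|\nabla_vg_s|\,ds .
\]
We iterate this inequality, using $\KK^{2\sigma}_{t-s}\bar g_s=\bar g_t$. The $m$-fold convolution of $Ct^{-1/2}$ is $(C\sqrt\pi)^mt^{m/2-1}/\Gamma(m/2)$, so the series converges. The remainder tends to zero, because $\nabla_vg$ is bounded and $\KK^{2\sigma}_t1=1$. Thus $\sqrt t\,|\nabla_vg_t|\le C\bar g_t$, and Duhamel's formula then gives $g_t\le C\bar g_t$. Since $\bar g_t$ has mass one, it remains to show that $\int\bar g_t\,dv\le C$.

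$\bullet$ {\bf Step B (The density of free diffusion).} Let $(Y,W)$ solve \eqref{nl}, and let $\pi_t$ be the law of $Y_0+tW_0$. The force in \eqref{nl} is bounded, so
\[
|Y_t-Y_0-tW_0|\le Ct^2+\sqrt{2\sigma}\,\Big|\int_0^tB_s\,ds\Big| .
\]
The right side is independent of $(Y_0,W_0)$. For a suitable constant $C_2$, it is at most $C_2t^{3/2}$ with probability at least $1/2$. Hence, by \eqref{H}, for every $x\in\R^d$,
\[
\tfrac12\,\pi_t\big(B(x,t^{3/2})\big)\le\PP\big(|Y_t-x|\le(1+C_2)t^{3/2}\big)\le Ct^{3d/2}.
\]
Let $\gamma_t$ be the centered Gaussian density with covariance $\frac43\sigma t^3I$. Summing over a grid of cubes of diameter $t^{3/2}$ gives $\|\pi_t*\gamma_t\|_\infty\le C$.

Now $\pi_t*\gamma_t$ is the spatial density of $\KK^{2\sigma}_tf_0$. Translating $f_0$ by $(x',v')$ translates this density by $x'+tv'$. Since $g_0\le2\chi_\tau*f_0$, we conclude that $\int\bar g_t\,dv\le2\|\pi_t*\gamma_t\|_\infty\le C$.
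\end{proof}

\end{document}
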